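\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\tet}{{\mathfrak g_{\boxtimes}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\sh}{{\mathsf h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
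\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{The $S_n$-action on the simplex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relations of the Tetrahedron algebra can be imposed on the edges of any finite graph. In characteristic $0$, the resulting Lie algebra is shown to be a filtered deformation of the positive part of a Kac-Moody algebra. For the complete graph on $n$ vertices, the character of $S_n$ is computed in every degree. The decomposition into three Onsager algebras, and the absence of fixed elements for Klein's $4$ group, appear as the case $n=4$. For $n\geq 5$ the algebra is a free $S_n$-module, and its quotients contain all finitely generated Lie algebras. In characteristic $p\geq 5$, the Tetrahedron algebra is shown to be a proper central extension of the three point loop algebra, and its grading and ideals are determined.
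\end{abstract}

\maketitle

\section*{Introduction}

Hartwig and Terwilliger \cite{HT} attached a generator to each edge of a tetrahedron, with one kind of relation for adjacent edges and another for opposite edges. In characteristic $0$ they identified the resulting Lie algebra $\tet$ with $\frsl_2\otimes\calA$, where $\calA=k[t,t^{-1},(1-t)^{-1}]$, and wrote it as a direct sum $\Omega\oplus\Omega'\oplus\Omega''$ of three Onsager algebras.

Elduque \cite{Eld} described the $\bZ_2\times\bZ_2$-grading induced by Klein's $4$ group $V_4\leq S_4$. He proved that its neutral component vanishes \cite[Theorem 2.2]{Eld}, related the grading to the three Onsager algebras, and found all the ideals. Later, Elduque and Okubo \cite{EO} decomposed $\frsl_2\otimes\calA$ into irreducible $S_4$-modules. For recent work on $\tet$, see \cite{Lee}. All these results concern four vertices, and rest on the loop realization.

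\smallskip

Here the tetrahedron will be replaced by an arbitrary finite graph $\Gamma$, which gives a Lie algebra $\frg_\Gamma$. The complete graph $K_n$ gives the \emph{simplex algebra} $\frg_{K_n}$, on which $S_n$ acts. (No originality is claimed for the idea of enlarging the index set, which I believe goes back to the open problems in \cite{HT}.)

The main result, Theorem \ref{th:main}, asserts that in characteristic $0$ the graded algebra associated to $\frg_\Gamma$ is the positive part of a Kac-Moody algebra, whose Dynkin diagram records the pairs of disjoint edges of $\Gamma$. The isomorphism respects the symmetries of $\Gamma$, and their traces can then be computed in every degree (Theorem \ref{th:character}). For $K_4$ the Kac-Moody algebra consists of three copies of $A_1^{(1)}$. For $K_5$ it is indefinite, and its diagram is the Petersen graph.

The closest earlier result of this kind is Stokman's theorem on generalized Onsager algebras \cite[Theorem 2.7]{Sto}, which covers the graphs whose edges are pairwise disjoint. Its proof uses a realization of the whole algebra. Here realizations are needed only for graphs with at most three edges, and a homological argument does the rest. The principle that third homology controls such deformations is taken from \cite{BG} and \cite{CS}.

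In \cite{Eld} and \cite{EO} the isomorphism $\tet\cong\frsl_2\otimes\calA$ is stated in positive characteristic too. It will be seen that it fails in every characteristic $p>2$. For $p\geq 5$ the correct statement is Theorem \ref{th:modular}: the neutral component of the grading is the center of $\tet$, and it has infinite dimension. What those papers prove about $\frsl_2\otimes\calA$ itself is not affected.

\smallskip

The ground field $k$ will always have characteristic $\neq 2$, and in Sections 2--4 it will have characteristic $0$.

Section 1 introduces the algebras and deals with small graphs. The main theorem will be proved in Section 2, and applied to the action of $S_n$ in Section 3. Section 4 will show that the description of the ideals of $\tet$ has no analogue for $n\geq 5$. Section 5 will treat the Tetrahedron algebra in positive characteristic.

\bigskip

\section{The Lie algebra of a graph}

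Let $\Gamma$ be a finite graph, without loops or multiple edges, and let $E$ be its set of edges. Denote by $\frg_\Gamma$ the Lie algebra with a generator $X_{ij}$ for each ordered pair such that $\{i,j\}\in E$, and relations
\begin{subequations}\label{eq:rel}
\begin{align}
&X_{ij}+X_{ji}=0,\label{eq:rel1}\\
&[X_{hi},X_{ij}]=2(X_{hi}+X_{ij}),\label{eq:rel2}\\
&(\ad X_{hi})^3(X_{jl})=4[X_{hi},X_{jl}].\label{eq:rel3}
\end{align}
\end{subequations}
These are imposed whenever the indices are distinct and the edges involved lie in $E$. The vertices of $K_n$ will be $0,\dots,n-1$, so $\frg_{K_4}=\tet$. The group $\Aut\Gamma$ acts by $\sigma(X_{ij})=X_{\sigma(i)\sigma(j)}$.

Order the vertices, and write $X_e=X_{ij}$ if $e=\{i,j\}$ and $i<j$. In terms of the $X_e$, there is one relation for each unordered pair of adjacent edges, and one for each ordered pair of disjoint edges. Let $F_d$ be the span of the brackets of at most $d$ generators, with $F_0=0$, and let $\gr\frg_\Gamma=\bigoplus_{d\geq 1}F_d/F_{d-1}$.

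Consider the symmetric generalized Cartan matrix $C_\Gamma=(c_{ef})_{e,f\in E}$, where
\[
c_{ef}=\begin{cases}2&\text{if $e=f$,}\\ 0&\text{if $e$ and $f$ are adjacent,}\\ -2&\text{if $e$ and $f$ are disjoint.}\end{cases}
\]
Let $\frn_\Gamma$ be the Lie algebra with generators $x_e$, $e\in E$, and relations
\begin{equation}\label{eq:Serre}
(\ad x_e)^{1-c_{ef}}(x_f)=0\qquad(e\neq f).
\end{equation}
It is graded by $Q=\bigoplus_{e\in E}\bZ\alpha_e$, with $x_e$ of weight $\alpha_e$. The \emph{support} of $\beta=\sum m_e\alpha_e$ is $\{e:m_e\neq0\}$, and elements of weight $\beta$ are said to have degree $\hgt\beta=\sum m_e$.

Write $x_{ij}=x_e=-x_{ji}$ for $e=\{i,j\}$, $i<j$, and let $\Aut\Gamma$ act by $\sigma(x_{ij})=x_{\sigma(i)\sigma(j)}$. The relations \eqref{eq:Serre} are the leading terms of \eqref{eq:rel2} and \eqref{eq:rel3}, so there is an equivariant epimorphism of graded Lie algebras
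\[
\pi_\Gamma:\frn_\Gamma\longrightarrow\gr\frg_\Gamma,\qquad x_e\mapsto X_e.
\]
Let us call $\Gamma$ \emph{flat} if $\pi_\Gamma$ is bijective.

\begin{lemma}\label{le:leading}
Let $\frb=\bigoplus_{d\geq0}\frb_d$ be a graded Lie algebra, and let $\psi:\frg_\Gamma\to\frb$ be a homomorphism with $\psi(X_e)\in y_e+\frb_0$, $y_e\in\frb_1$. Then $x_e\mapsto y_e$ defines a homomorphism $\frn_\Gamma\to\frb$ which vanishes on $\ker\pi_\Gamma$. If it is one-to-one, then $\Gamma$ is flat and $\psi$ is one-to-one.
\end{lemma}
\begin{proof}
We have $\psi(F_d)\subseteq\frb_0\oplus\dots\oplus\frb_d$. Taking components of degree $d$ gives a homomorphism $\gr\psi:\gr\frg_\Gamma\to\frb$, and the required map is $(\gr\psi)\pi_\Gamma$. If this is one-to-one, so are $\pi_\Gamma$ and $\gr\psi$, and hence so is $\psi$.
\end{proof}

The realization used next is modelled on the equitable generators of the loop algebra in \cite[Section 5]{HT}.

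\begin{proposition}\label{pr:three}
Any graph with at most three edges is flat.
\end{proposition}
\begin{proof}
Apart from isolated vertices, such a graph is a triangle, a disjoint union of stars, or a path with three edges. For the triangle, the generators form a basis of $\frg_\Gamma\cong\frsl_2$ and $\frn_\Gamma$ is abelian of dimension $3$, so the result is clear.

Let $\Gamma$ be a disjoint union of stars, and fix a center in each. Form the semidirect product $\frb=\bigl(\bigoplus_a kD_a\bigr)\ltimes\frn_\Gamma$, where $a$ runs over the centers, the $D_a$ commute, and
\[
[D_a,x_e]=-2x_e\ \text{ if $a\in e$},\qquad [D_a,x_e]=2x_e\ \text{ if $a\notin e$}.
\]
For a center $a$, put $\psi(X_{ab})=D_a+x_{ab}=-\psi(X_{ba})$. Then \eqref{eq:rel2} is preserved, as
\begin{equation}\label{eq:star}
[-D_a-x_{ab},D_a+x_{ac}]=2(x_{ac}-x_{ab}).
\end{equation}
Now take disjoint edges $\{a,b\}$ and $\{c,d\}$, with centers $a$ and $c$, and let $\delta=\ad(D_a+x_{ab})$. Since $\delta(D_c)=-2x_{ab}=\delta(x_{ab})$, the map $\delta^3-4\delta$ kills $D_c$. The elements $y_j=(\ad x_{ab})^j(x_{cd})$ satisfy $\delta(y_j)=(2-2j)y_j+y_{j+1}$, so
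\[
(\delta+2)\delta(\delta-2)(x_{cd})=y_3=0.
\]
Thus \eqref{eq:rel3} is preserved too, and Lemma \ref{le:leading} applies.

Finally, let $\Gamma$ have edges $\{c,a\}$, $\{a,b\}$, $\{b,d\}$. Let $\Gamma'$ consist of the first and the last, with centers $a$ and $b$. In the algebra $\frb$ built for $\Gamma'$, the element $D_a+D_b$ is central. Factor it out, and extend $\psi$ by $\psi(X_{ab})=D_a=-D_b$. The two new relations hold, by the computation \eqref{eq:star} with $x_{ab}$ replaced by $0$. Since $\frn_\Gamma=kx_{ab}\oplus\frn_{\Gamma'}$, Lemma \ref{le:leading} gives $\ker\pi_\Gamma\subseteq kx_{ab}$. But $\psi(X_{ab})\neq0$, so $\ker\pi_\Gamma=0$.
\end{proof}

\bigskip

\section{The associated graded algebra}

Assume that the characteristic is $0$. Let $W$ be the Weyl group of $C_\Gamma$. It is the Coxeter group with generators $s_e$ in which $s_es_f$ has order $2$ for adjacent edges and infinite order for disjoint ones. For a reduced expression $w=s_{e_1}\cdots s_{e_r}$, put
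\[
\Phi_w=\{s_{e_1}\cdots s_{e_{j-1}}(\alpha_{e_j}):1\leq j\leq r\},\qquad \beta_w=\sum_{\alpha\in\Phi_w}\alpha.
\]
These depend only on $w$, and the $\beta_w$ are distinct. Two classical results will be used. Both are insensitive to extension of scalars from $\mathbb Q$.
\begin{itemize}
\item (Gabber and Kac \cite{GK}.) $\frn_\Gamma$ is the positive part of the Kac-Moody algebra of $C_\Gamma$.
\item (Garland and Lepowsky \cite{GL}; see also \cite[\S3.2]{Kum}.) $H_r(\frn_\Gamma,k)$ has a basis indexed by the $w\in W$ of length $\ell(w)=r$. The element indexed by $w$ is the class of the exterior product $\omega_w$ of root vectors for the roots in $\Phi_w$, and has weight $\beta_w$.
\end{itemize}
In particular, \emph{the support of any weight of $H_3(\frn_\Gamma,k)$ has at most three edges}.

\smallskip

Let $T$ be the free associative algebra on letters $\xi_e$, $e\in E$, graded by $Q$, and let $T_+$ be its augmentation ideal. Write the defining relations of $\frg_\Gamma$ as elements $\tilde r\in T$, and denote by $r$ the component of highest degree of $\tilde r$. Note that $r$ and $\tilde r$ involve the same two letters. If $I$ and $\tilde I$ are the ideals generated by the $r$ and by the $\tilde r$, then
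\[
U(\frn_\Gamma)=T/I,\qquad U(\frg_\Gamma)=T/\tilde I.
\]
Filter $U(\frg_\Gamma)$ by the length of words. The Poincar\'e-Birkhoff-Witt theorem, applied to a basis adapted to the $F_d$, gives $\gr U(\frg_\Gamma)=U(\gr\frg_\Gamma)$. Therefore $\Gamma$ is flat if and only if
\begin{equation}\label{eq:top}
\text{the highest component of any nonzero element of $\tilde I$ lies in $I$.}
\end{equation}

Let $R$ be the $Q$-graded vector space with basis the relations $r$, and consider the free bimodule $M=T\otimes R\otimes T$. Define bimodule maps $\mu,\tilde\mu:M\to T$ by
\[
\mu(a\otimes r\otimes b)=arb,\qquad \tilde\mu(a\otimes r\otimes b)=a\tilde rb,
\]
and let $K=\ker\mu$. A homogeneous element $z\in K$ of degree $d$ will be said to \emph{lift} if $\tilde\mu(z)\in\tilde\mu(M_{<d})$.

\begin{lemma}\label{le:lift}
$\Gamma$ is flat if and only if every homogeneous element of $K$ lifts.
\end{lemma}
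\begin{proof}
If \eqref{eq:top} holds, induction on $d$ gives $\tilde I\cap T_{<d}=\tilde\mu(M_{<d})$. For $z\in K$ of degree $d$, the element $\tilde\mu(z)$ lies in $\tilde I\cap T_{<d}$, so $z$ lifts.

Conversely, write $0\neq u\in\tilde I$ as $\tilde\mu(m)$, with $m$ of the least possible degree $d$. If the component $m_d$ were in $K$, it would lift, and $d$ could be lowered. Hence $\mu(m_d)$ is a nonzero element of $I$, and it is the highest component of $u$.
\end{proof}

Let $K'$ be the subbimodule of $K$ generated by the elements
\begin{equation}\label{eq:trivial}
rc\otimes s\otimes1-1\otimes r\otimes cs,
\end{equation}
where $r,s$ are relations and $c$ is a word.

\begin{lemma}\label{le:syzygies}
The bimodule $K$ is generated by $K'$ and by the weight spaces $K_\beta$ such that the support of $\beta$ has at most three edges.
\end{lemma}
\begin{proof}
Write $U=T/I$. The left $U$-modules $T_+/IT_+$ and $M/(IM+MT_+)\cong U\otimes R$ are free, and there are exact sequences of $Q$-graded modules
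\begin{gather*}
0\to I/IT_+\to T_+/IT_+\to U\to k\to0,\\
0\to N\to U\otimes R\to I/IT_+\to0,
\end{gather*}
where the last map is induced by $\mu$ and $N$ is its kernel. The first gives $\Tor_1^U(k,I/IT_+)\cong\Tor_3^U(k,k)=H_3(\frn_\Gamma,k)$. The second then gives an exact sequence
\[
H_3(\frn_\Gamma,k)\to N/T_+N\to R.
\]
Hence $N_\beta\subseteq T_+N$ whenever the support of $\beta$ has at least four edges.

The natural map $K\to N$ is onto. Indeed, if $\mu(m)\in IT_+=\mu(MT_+)$, then $m\in K+MT_+$. So for such $\beta$,
\[
K_\beta\subseteq T_+K+IM+MT_+.
\]
By \eqref{eq:trivial}, $IM\subseteq K'+MT_+$. Also $K\cap MT_+=KT_+$, since $\sum_e\mu(m_e)\xi_e=0$ forces $\mu(m_e)=0$ for all $e$. It follows that $K_\beta\subseteq T_+K+K'+KT_+$, and induction on the degree completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Gamma$ be any finite graph, and let $k$ have characteristic $0$. Then $\pi_\Gamma$ is an $\Aut\Gamma$-equivariant isomorphism from the positive part $\frn_\Gamma$ of the Kac-Moody algebra of $C_\Gamma$ onto $\gr\frg_\Gamma$.
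\end{theorem}
\begin{proof}
The homogeneous elements of $K$ which lift span a graded subbimodule, all of whose homogeneous elements lift. By Lemma \ref{le:lift}, it is then enough to lift the generators in Lemma \ref{le:syzygies}.

The image under $\tilde\mu$ of an element \eqref{eq:trivial} of degree $d$ is
\[
rc\tilde s-\tilde rcs=(r-\tilde r)c\tilde s+\tilde rc(\tilde s-s)\in\tilde\mu(M_{<d}).
\]
Now let $z\in K_\beta$, where the support of $\beta$ forms a graph $\Gamma'$ with at most three edges. Then $z$ lies in the bimodule $M$ built for $\Gamma'$, on which $\mu$ and $\tilde\mu$ restrict to the corresponding maps for $\Gamma'$. Since $\Gamma'$ is flat (Proposition \ref{pr:three}), $z$ lifts for $\Gamma'$, and hence for $\Gamma$.
\end{proof}

\begin{corollary}\label{co:sum}
\null\quad\null
\begin{enumerate}
\item Any set of Lie monomials in the $x_e$ which is a basis of $\frn_\Gamma$ gives a basis of $\frg_\Gamma$ when evaluated at the $X_e$.
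\item For any subgraph $\Gamma'$, the natural map $\frg_{\Gamma'}\to\frg_\Gamma$ is one-to-one.
\item If the edges of $\Gamma$ are partitioned into subgraphs $\Gamma_1,\dots,\Gamma_r$, the sum of the subalgebras $\frg_{\Gamma_i}$ is direct. It equals $\frg_\Gamma$ if and only if any two edges in different parts are adjacent.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (i) is immediate. Each $\frn_{\Gamma_i}$ is a retract of $\frn_\Gamma$, and different $\frn_{\Gamma_i}$ have no weight in common. Thus the filtered linear map $\bigoplus_i\frg_{\Gamma_i}\to\frg_\Gamma$ induces a one-to-one map of graded spaces. It is therefore one-to-one, and it is onto if and only if $\bigoplus_i\frn_{\Gamma_i}=\frn_\Gamma$. This last condition means that $[x_e,x_f]=0$ for $e$ and $f$ in different parts. Both (ii) and (iii) follow.
\end{proof}

The partition of $K_4$ into its three pairs of opposite edges gives $\tet=\Omega\oplus\Omega'\oplus\Omega''$.

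\bigskip

\section{The action of the symmetric group}

For $\sigma\in\Aut\Gamma$, the aim is to compute
\[
\chi_\sigma(q)=\sum_{d\geq1}\tr\bigl(\sigma\mid F_d/F_{d-1}\bigr)q^d.
\]
The method is a signed version of that of twining characters (compare \cite{FSS}).

Write $\sigma(x_e)=\varepsilon_\sigma(\alpha_e)x_{\sigma(e)}$, and extend these signs to a homomorphism $\varepsilon_\sigma:Q\to\{\pm1\}$. Let $W^\sigma$ be the subgroup fixed by the automorphism $s_e\mapsto s_{\sigma(e)}$ of $W$. For a $\sigma$-orbit $O$ of pairwise adjacent edges, put $s_O=\prod_{e\in O}s_e\in W^\sigma$.

If $1\neq w\in W^\sigma$, the set $\{e:\ell(ws_e)<\ell(w)\}$ is nonempty and $\sigma$-invariant. As in any Coxeter group, the corresponding $s_e$ generate a finite subgroup, so these edges are pairwise adjacent. For an orbit $O$ in this set, $\ell(ws_O)=\ell(w)-|O|$. By induction there is a factorization
\begin{equation}\label{eq:factor}
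w=s_{O_1}\cdots s_{O_m},\qquad \ell(w)=|O_1|+\dots+|O_m|.
\end{equation}
Choose one, put $m(w)=m$ (with $m(1)=0$), and define
\[
P_\sigma(q)=\sum_{w\in W^\sigma}(-1)^{m(w)}\varepsilon_\sigma(\beta_w)\,q^{\hgt\beta_w}.
\]

\begin{theorem}\label{th:character}
For any $\sigma\in\Aut\Gamma$,
\begin{equation}\label{eq:det}
\prod_{d\geq1}\det\bigl(1-q^d\sigma\mid F_d/F_{d-1}\bigr)=P_\sigma(q).
\end{equation}
Consequently, with $\mu$ now denoting the M\"obius function,
\[
\chi_\sigma(q)=-\sum_{j\geq1}\frac{\mu(j)}{j}\log P_{\sigma^j}(q^j).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{th:main}, the left hand side of \eqref{eq:det} is the alternating sum of the graded traces of $\sigma$ on the spaces $\Lambda^r\frn_\Gamma$. This complex is finite dimensional in each degree, so the sum may be computed on homology. There $\sigma$ permutes the lines $k\omega_w$, and only those with $w\in W^\sigma$ contribute.

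Let $\sigma_0$ be the diagram automorphism of the derived Kac-Moody algebra, which permutes the Chevalley generators $x_e,x_e^-$ without signs. On the weight space $\beta$ of $\Lambda\frn_\Gamma$ we have $\sigma=\varepsilon_\sigma(\beta)\sigma_0$. The automorphism
\[
\tilde s_e=\exp(\ad x_e)\exp(-\ad x_e^-)\exp(\ad x_e)
\]
permutes the root spaces as $s_e$ does. These automorphisms commute for adjacent edges, so $\tilde s_O=\prod_{e\in O}\tilde s_e$ commutes with $\sigma_0$.

For $w$ as in \eqref{eq:factor}, $\omega_w$ is, up to a scalar, the exterior product of the vectors
\[
\tilde s_{O_1}\cdots\tilde s_{O_{i-1}}(x_e),\qquad 1\leq i\leq m,\quad e\in O_i.
\]
They are permuted by $\sigma_0$ in $m$ cycles, so $\sigma_0(\omega_w)=(-1)^{\ell(w)-m}\omega_w$. This proves \eqref{eq:det}. Taking logarithms gives $-\log P_\sigma(q)=\sum_{j\geq1}\chi_{\sigma^j}(q^j)/j$, and M\"obius inversion gives the last formula.
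\end{proof}

\begin{remark}
Let us see how the case $\Gamma=K_4$ contains the vanishing in \cite[Theorem 2.2]{Eld}. Here $W$ is a product of three infinite dihedral groups. Each has two elements of every positive length $\ell$, and for them $\hgt\beta_w=\ell^2$. For $\sigma=(01)(23)$, the group $W^\sigma$ is the factor given by the edges $\{0,1\}$ and $\{2,3\}$, and $\varepsilon_\sigma=-1$ on both. So $P_1=\vartheta(-q)^3$ and $P_\sigma=\vartheta(q)$, where
\[
\vartheta(q)=\sum_{m\in\bZ}q^{m^2}=\prod_{m\geq1}(1-q^{2m})(1+q^{2m-1})^2.
\]
Using Euler's identity $\prod_m(1+q^m)(1-q^{2m-1})=1$, we get
\[
\begin{split}
P_1&=\prod_{m\geq1}(1-q^{2m-1})^6(1-q^{2m})^3,\\
P_\sigma&=\prod_{m\geq1}(1-q^{2m-1})^2(1+q^{2m-1})^4(1-q^{2m})(1+q^{2m})^2.
\end{split}
\]
Compare with \eqref{eq:det}, by induction on $d$. For odd $d$, the space $F_d/F_{d-1}$ has dimension $6$ and each involution in $V_4$ has trace $-2$. For even $d$ these numbers are $3$ and $-1$. Hence the trivial character of $V_4$ never occurs, while each of the other three occurs twice in every odd degree and once in every even degree.

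For $K_5$ one finds $P_1=1-10q+30q^2-30q^3+35q^4+\cdots$, so the dimensions of the spaces $F_d/F_{d-1}$ begin with $10,15,60,205$.
\end{remark}

Only the two three dimensional irreducible $S_4$-modules occur in $\tet$ \cite{EO}. This behaviour does not persist:

\begin{corollary}
For $n\geq5$, $\frg_{K_n}$ is a free $kS_n$-module of countably infinite rank.
\end{corollary}
\begin{proof}
By Theorem \ref{th:main} and complete reducibility, $\frg_{K_n}\cong\frn_{K_n}$ as modules. Any two adjacent edges are disjoint from some third edge, so the Dynkin diagram is connected. The element $\gamma=\sum_e\alpha_e$ satisfies $\langle\gamma,\alpha_e^\vee\rangle=2-2\binom{n-2}{2}<0$ for all $e$.

Take $\beta\in Q$ with pairwise distinct coefficients. For all large $j$, the element $j\gamma+\beta$ has positive coefficients and pairs negatively with every simple coroot, so it is a root \cite[Theorem 5.4]{Kac}. Its stabilizer in $S_n$ is trivial, so a nonzero vector in its root space generates a copy of the regular module. Thus every irreducible module has countably infinite multiplicity, and the result follows.
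\end{proof}

\bigskip

\section{Quotients of the simplex algebras}

In characteristic $0$, the quotients of $\tet$ are the algebras $\frsl_2\otimes(\calA/J)$, with $J$ an ideal of $\calA$ \cite[Section 4]{Eld}. In particular, the proper ones are finite dimensional. From five vertices on, noncommuting coordinates are available, and the situation is the opposite.

Let $\mathcal R$ be a unital associative algebra. Label the vertices of $K_n$ with $\infty$ and with $n-1$ elements of $\mathcal R$, among them $0$ and $1$, whose differences are invertible. The right submodules $L_\infty=\binom10\mathcal R$ and $L_u=\binom u1\mathcal R$ of $\mathcal R^2$ are pairwise complementary. Let $Y_{ij}\in M_2(\mathcal R)$ act as $-1$ on $L_i$ and as $1$ on $L_j$.

These matrices satisfy \eqref{eq:rel}. The first relation is clear. The sum $S=Y_{hi}+Y_{ij}$ vanishes on $L_i$ and has its image in $L_i$, so $[Y_{hi},Y_{ij}]=[Y_{hi},S]=2S$. Finally, $Y^2=1$ implies $(\ad Y)^3=4\ad Y$. Hence the $Y_{ij}$ generate a quotient $\mathfrak q$ of $\frg_{K_n}$.

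Write $u^+=\bigl(\begin{smallmatrix}0&u\\0&0\end{smallmatrix}\bigr)$ and $u^-=\bigl(\begin{smallmatrix}0&0\\u&0\end{smallmatrix}\bigr)$, and let $\mathcal J=\{u\in\mathcal R:u^+\in\mathfrak q\}$. Since
\[
Y_{u\infty}=\begin{pmatrix}1&-2u\\0&-1\end{pmatrix},\qquad Y_{01}=\begin{pmatrix}1&0\\2&-1\end{pmatrix},
\]
all the labels other than $\infty$ lie in $\mathcal J$, and $1^-\in\mathfrak q$. As in the Tits-Kantor-Koecher construction,
\[
[[1^-,u^+],1^-]=2u^-,\qquad [[u^+,v^-],w^+]=(uvw+wvu)^+.
\]
Therefore $\mathcal J^-\subseteq\mathfrak q$, and $\mathcal J$ is closed under $(u,v,w)\mapsto uvw+wvu$.

\begin{theorem}
For $n\geq5$, any finitely generated Lie algebra embeds in a quotient of $\frg_{K_n}$. In particular, $\frg_{K_n}$ contains a free Lie algebra of rank $2$.
\end{theorem}
\begin{proof}
Given a finitely generated Lie algebra $\frl$, let $B$ be the tensor product of $U(\frl)$ and the first Weyl algebra. Since $1$ is a commutator in the Weyl algebra, $\frl\subseteq[B,B]$. Let $b_1,\dots,b_r$ generate $B$, and put $m=r+3$. In the algebra $\mathcal R=M_m\bigl(B((z))\bigr)$ of matrices of formal Laurent series, with matrix units $E_{ij}$, take
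\[
a=\diag(-1,\dots,-m),\qquad G=E_{m1}+\sum_{i=1}^{m-1}E_{i,i+1}+\sum_{s=1}^rb_sE_{1,s+2},
\]
and $b=z^{-1}+G$. The $n-1$ elements $0,1,\dots,n-4,a,b$ have invertible differences, so they can be used as labels.

Then $\mathcal J$ contains the polynomials in $a$, hence every $E_{ii}$, and hence $E_{ii}bE_{jj}+E_{jj}bE_{ii}$ for $i\neq j$. At most one of the entries $G_{ij}$, $G_{ji}$ is nonzero, so $u=G_{ij}E_{ij}\in\mathcal J$. Besides, $[u^+,E_{jj}^-]=\diag(u,0)$. Thus $\mathfrak q$ contains a copy of the Lie subalgebra of $M_m(B)$ generated by the $G_{ij}E_{ij}$.

This subalgebra contains $E_{ij}$ and $b_sE_{ij}$ for all $i\neq j$. As $m\geq3$, it contains $BE_{ij}$ for all $i\neq j$. So it contains
\[
[cE_{12},c'E_{21}]-[c'cE_{12},E_{21}]=[c,c']E_{11}
\]
for all $c,c'\in B$, and therefore a copy of $\frl$. For the last assertion, take $\frl$ free of rank $2$ and lift its generators to $\frg_{K_n}$.
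\end{proof}

\bigskip

\section{The Tetrahedron algebra in positive characteristic}

Now let $k$ have characteristic $p>2$. Write $\frg=\frsl_2\otimes\calA$, and let $\se,\sff,\sh$ be the standard basis of $\frsl_2$. The following facts from \cite{Eld} hold in any characteristic $\neq2$.
\begin{itemize}
\item There is an $S_4$-equivariant epimorphism $\Psi:\tet\to\frg$ with
\[
\begin{aligned}
\Psi(X_{12})&=2\se-\sh,&\qquad\Psi(X_{03})&=-\sh-2\sff t,\\
\Psi(X_{31})&=\sh,&\Psi(X_{01})&=\sh-2\se t^{-1}.
\end{aligned}
\]
The group $V_4$ acts $\calA$-linearly on $\frg$. The cycle $\varphi=(123)$ acts by an automorphism of $\frsl_2$ tensored with $t\mapsto1-t^{-1}$. (Theorem 1.4 and Corollary 1.12.)
\item Let $\Omega$ be generated by $X_{12}$ and $X_{03}$, and let $\Omega'=\varphi(\Omega)$, $\Omega''=\varphi^2(\Omega)$. Then $\tet=\Omega+\Omega'+\Omega''$ and $\frg=\Psi(\Omega)\oplus\Psi(\Omega')\oplus\Psi(\Omega'')$. (Propositions 1.14 and 1.15.)
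\item $V_4$ fixes no nonzero element of $\frg$, and the ideals of $\frg$ are the spaces $\frsl_2\otimes J$, with $J$ an ideal of $\calA$. (Theorems 2.2 and 4.4.)
\end{itemize}
The proof that $\Psi$ is one-to-one goes through \cite[Lemma 1.17]{Eld}. That lemma uses Onsager's basis for the algebra defined by the two relations \eqref{eq:rel3}, and this is the step that requires characteristic $0$.

\smallskip

Consider the space
\[
Z=\calA\,dt\Big/\Bigl(d\calA+k\frac{dt}{t}+k\frac{dt}{1-t}\Bigr).
\]
By partial fractions, $Z=Z_\infty\oplus Z_0\oplus Z_1$. The summands have as bases the classes of $t^{m-1}dt$, of $t^{-m-1}dt$ and of $(1-t)^{-m-1}dt$, where $m$ runs over the positive multiples of $p$. They are permuted cyclically by $\varphi$.

Let $\hat\frg=\frg\oplus Z$ be the central extension given by the usual cocycle (see \cite{Kas})
\[
\kappa(u,v)=\text{class of }\tr\bigl((du)v\bigr).
\]
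The automorphism $\varphi$ acts on $\hat\frg$. Since $[\sh t,\sh a]=2a\,dt$ for $a\in\calA$, this algebra is perfect.

\begin{proposition}\label{pr:lift}
There is an epimorphism $\hat\Psi:\tet\to\hat\frg$ with $\hat\Psi(X_{ij})=\Psi(X_{ij})$. In particular, $\Psi$ is not one-to-one for any $p>2$.
\end{proposition}
\begin{proof}
Let $u,v$ be images of generators under $\Psi$. If one of them is constant, then $\kappa(u,v)=0$. By skew-symmetry and the action of $\varphi$, the only other case to consider is
\[
\kappa(-\sh-2\sff t,\ \sh-2\se t^{-1})=4\,dt/t=0.
\]
So $\kappa(u,v)=0$ always, and \eqref{eq:rel2} holds in $\hat\frg$.

As a matrix, $u^2=1$. Hence $\tr((du)u)=0$, and $(\ad u)^2(v)=4v-2\tr(uv)u$ in $\frg$. Therefore $\kappa\bigl(u,(\ad u)^2(v)\bigr)=0$, and \eqref{eq:rel3} holds in $\hat\frg$ too. The image of $\hat\Psi$ projects onto $\frg$, so it contains $[\hat\frg,\hat\frg]=\hat\frg$.
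\end{proof}

Put $\se_m=\se t^m$ for $m\geq0$. For $m\geq1$ put $\sff_m=\sff t^m$ and $\sh_m=\sh t^m$, and let $c_m$ be the class of $t^{m-1}dt$, which is nonzero exactly when $p\mid m$. These elements span a subalgebra $\hat\frn$ of $\hat\frg$, with
\begin{gather*}
[\sh_a,\se_b]=2\se_{a+b},\qquad [\sh_a,\sff_b]=-2\sff_{a+b},\\
[\se_a,\sff_b]=\sh_{a+b}+ac_{a+b},\qquad [\sh_a,\sh_b]=2ac_{a+b}.
\end{gather*}
It is generated by $\se_0$ and $\sff_1$. It is graded, with $\se_m$ of degree $2m+1$, $\sff_m$ of degree $2m-1$, and $\sh_m,c_m$ of degree $2m$.

That modular loop algebras may be finitely presented only up to central elements is a familiar phenomenon in the theory of thin Lie algebras (see \cite{CMNS} and \cite{Jur}). The next lemma is of this type, and a direct proof is included.

\begin{lemma}\label{le:nhat}
If $p\geq5$, then $\hat\frn$ is presented by the generators $\se_0,\sff_1$ and the relations $(\ad\se_0)^3(\sff_1)=0=(\ad\sff_1)^3(\se_0)$.
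\end{lemma}
\begin{proof}
Let $\frs$ be the algebra so presented. The graded epimorphism $\frs\to\hat\frn$ is bijective in degrees $1$ and $2$. Let $d\geq3$, assume that it is bijective in degrees $<d$, and identify both algebras in those degrees. Then $c_j$ is central in $\frs$ if $2j+1<d$, because it commutes with the generators. It is enough to bound the dimension of $\frs_d=[\frs_1,\frs_{d-1}]$ by that of $\hat\frn_d$.

Let $d=2m+1$. We must show that $c_m$ commutes with $\se_0$ and $\sff_1$. We may assume that $p\mid m$, so $m\geq5$. For $1\leq a\leq m-2$ the element $[\sh_a,\sh_1]$ is central, and hence
\[
2[\sh_a,\se_{m-a}]=[\sh_a,[\sh_1,\se_{m-a-1}]]=[\sh_1,[\sh_a,\se_{m-a-1}]]=2[\sh_1,\se_{m-1}].
\]
Therefore
\[
4[c_m,\se_0]=[[\sh_2,\sh_{m-2}],\se_0]=2[\sh_2,\se_{m-2}]-2[\sh_{m-2},\se_2]=0.
\]
The same computation, with $\sff_{j+1}$ in place of $\se_j$, gives $[c_m,\sff_1]=0$.

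Let $d=2m$, and write $A_a=[\se_a,\se_{m-1-a}]$ and $B_a=[\se_a,\sff_{m-a}]$ for $0\leq a\leq m-1$. Then $\frs_d$ is spanned by $A_0$, $[\sff_1,\sff_m]$, $B_0$ and $B_{m-1}$. If $m=2$, then $A_0=0$ is a defining relation. If $m\geq3$, apply $\ad\sh_1$ to $[\se_0,\se_{m-2}]=0$ and to $[\se_1,\se_{m-3}]=0$, and apply $\ad\sh_2$ to $[\se_0,\se_{m-3}]=0$. This gives
\[
A_0+A_1=A_1+A_2=A_0+A_2=0,
\]
so $A_0=0$. Likewise $[\sff_1,\sff_m]=0$.

For $j\geq1$ and $a+j\leq m-1$, apply $\ad\sh_j$ to $[\se_a,\sff_{m-j-a}]=\sh_{m-j}+ac_{m-j}$ to get
\[
2(B_{a+j}-B_a)=[\sh_j,\sh_{m-j}].
\]
With $H=[\sh_1,\sh_{m-1}]$, the cases $j=1$ and $j=m-1$ show that $2(B_{m-1}-B_0)$ equals both $(m-1)H$ and $-H$. Thus $\frs_d$ is spanned by $B_0$ and $H$, and $mH=0$. This is the required bound.
\end{proof}

\begin{theorem}\label{th:modular}
Let $k$ have characteristic $p\geq5$.
\begin{enumerate}
\item $\hat\Psi:\tet\to\hat\frg$ is an isomorphism, and $\tet=\Omega\oplus\Omega'\oplus\Omega''$.
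\item The neutral component of the grading by $V_4$ is the center $Z$, which has infinite dimension. The other three components are mapped bijectively by $\Psi$ onto those of $\frg$.
\item The ideals are the spaces $(\frsl_2\otimes J)\oplus Z'$, where $J$ is an ideal of $\calA$ and $Z'$ is a subspace of $Z$ containing the image of $J\,dt$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ consist of the edges $\{1,2\}$ and $\{0,3\}$. The composition $\frg_\Gamma\to\Omega\to k\sh\oplus\hat\frn$ takes the generators to $-\sh+2\se_0$ and $-\sh-2\sff_1$. It is one-to-one by Lemmas \ref{le:leading} and \ref{le:nhat}. Thus $\hat\Psi$ embeds $\Omega$ in $\Psi(\Omega)\oplus Z_\infty$. Applying $\varphi$, it embeds $\Omega'$ in $\Psi(\Omega')\oplus Z_0$ and $\Omega''$ in $\Psi(\Omega'')\oplus Z_1$. The sum of these three spaces is direct, and $\tet=\Omega+\Omega'+\Omega''$. With Proposition \ref{pr:lift}, this proves (i).

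The center of $\frg$ is trivial, so that of $\hat\frg$ is $Z$. Any $\sigma\in V_4$ acts on $\hat\frg$ by (i), and takes $\sh a$ to $ua$ modulo $Z$, where $u=\Psi(\sigma(X_{31}))$ satisfies $u^2=1$. Hence
\[
\sigma(2a\,dt)=\sigma([\sh t,\sh a])=[ut,ua]=\kappa(ut,ua)=2a\,dt.
\]
So $V_4$ fixes $Z$ pointwise. It fixes no nonzero element of $\frg$, and (ii) follows.

Finally, a subspace $\fra$ of $\hat\frg$ with image $\frsl_2\otimes J$ in $\frg$ is an ideal if and only if it contains $[\hat\frg,\frsl_2\otimes J]$. Brackets with constant matrices span $\frsl_2\otimes J$, and the values $\kappa(\frg,\frsl_2\otimes J)$ span the image of $J\,dt$. This gives (iii).
\end{proof}

Characteristic $3$ is really an exception. No full description is attempted here, but the next result shows that $\tet$ is then not even a central extension of $\frg$.

\begin{proposition}
If $p=3$, then $\tet$ contains a free Lie algebra of rank $2$.
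\end{proposition}
\begin{proof}
Let $\mathcal U$ be the associative algebra generated by the six $X_e$, subject to \eqref{eq:rel2} and $X_e^3=X_e$. Since $(\ad X)^3=\ad X^3$ and $4=1$, there is a natural Lie homomorphism $\tet\to\mathcal U$.

Order the letters so that those of $\Omega$ come first and those of $\Omega''$ last. Order words by length, and then lexicographically. The relations rewrite the words $X^3$, and the words $YX$ with $Y>X$ adjacent. Each ambiguity involves only pairwise adjacent edges. The images under $\Psi$ of such letters form a basis of a restricted subalgebra of $\frg$, and satisfy $u^3=u$. The irreducible words in these letters are a basis of its restricted enveloping algebra, so the ambiguity is resolvable. By the Diamond Lemma \cite{Ber}, the irreducible words form a basis of $\mathcal U$.

Let $A>B$ be the two letters of $\Omega$. The elements $[A,B]$ and $[A,[A,B]]$ have leading words $AB$ and $AAB$. Distinct products of these two words are distinct irreducible words. Hence the two elements generate a free associative subalgebra of $\mathcal U$, and so a free Lie subalgebra of $\tet$.
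\end{proof}

\end{document}
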